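\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Dist}{\mathrm{Dist}}

\begin{document}

\title[Simple Gelfand-Tsetlin modules of $\mathfrak{sl}(3)$]
{A short proof of the classification of simple Gelfand-Tsetlin modules of $\mathfrak{sl}(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Futorny, Grantcharov and Ramirez
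that classifies the simple Gelfand-Tsetlin $\mathfrak{sl}(3)$-modules, realizes them by
tableaux, and recovers them from $E_{21}$-injective modules by localization.
Completeness of the list follows from the Artin-Rees lemma. The tableaux bases of the
simple modules, and the isomorphisms among them, are given by one rule valid in all blocks.
\end{abstract}
\maketitle

\noindent\textbf{MSC 2020 Classification:} 17B10, 16G99.\\
\noindent\textbf{Keywords:} Gelfand-Tsetlin modules, derivative tableaux, weight modules,
twisted localization.

\tableofcontents

\section{Introduction}

A module over a complex simple Lie algebra is a \emph{weight module} if a fixed Cartan
subalgebra acts on it diagonally. The simple weight modules with finite-dimensional weight
spaces are known by the work of Fernando, \cite{Fe}, and Mathieu, \cite{M}. For
$\mathfrak{sl}(n)$, a larger class, in which weight spaces may be infinite dimensional, is
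formed by the \emph{Gelfand-Tsetlin modules} of Drozd, Futorny and Ovsienko, \cite{DFO}.
These are the finitely generated modules that are locally finite over the commutative algebra
$\Gamma$ whose eigenvectors give the bases of Gelfand and Tsetlin, \cite{GT}.

Futorny, Grantcharov and Ramirez classified the simple Gelfand-Tsetlin modules of
$\mathfrak{sl}(3)$ in \cite{FGR}. Their result has three parts. Every such module is a
subquotient of a universal tableaux module. The simple subquotients have explicit bases of
regular and derivative tableaux, and the isomorphisms among them are listed. Finally, each of
them is a subquotient of a twisted localization of a simple module on which $E_{21}$ is
injective. This result enters the recent classification of all simple weight
$\mathfrak{sl}(3)$-modules by Grantcharov, Hartwig and Nguyen, \cite{GHN}.

In \cite{FGR} the first part rests on a long case analysis of relations in the centralizer of
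the Cartan subalgebra, and the second is worked out separately for thirty types of blocks.
Another proof of the first part, \cite{FGR3}, combines the Drinfeld generators of the Yangian
with the multiplicity bounds and uniqueness theorems of \cite{FO2}, \cite{FGR2}. For arbitrary
$n$, the simple modules were classified in \cite{KTWWY}, \cite{W} through an equivalence with
modules over KLRW algebras. Silverthorne and Webster, \cite{SW}, gave an algebraic proof of that
equivalence, showed that all simple modules arise from the polynomial representation, and
computed the multiplicities for $n=3,4$ from dual canonical bases.

Our purpose is to prove all three parts directly; see Theorems \ref{thm:subquotient},
\ref{thm:main} and \ref{thm:loc}. Apart from the definition of twisted localization, we use three
classical facts: the Gelfand-Tsetlin formulas for finite-dimensional modules, the fact that these
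modules separate the elements of the enveloping algebra, and the Artin-Rees lemma. There are two
simplifications. First, we define the universal module as an eigenspace of periodic functions
acting on distributions. The Artin-Rees lemma then shows that every simple module occurs in
it, by the same argument for generic and singular characters. Multiplicity bounds and uniqueness
statements become corollaries. Second, we read the submodules from a directed graph with three
kinds of arrows, whose components are found in all blocks at once by means of one monotone function.

Several ingredients come from earlier work. The realization of the enveloping algebra by
difference operators is from \cite{DFO}, \cite{Ma}, \cite{FO1}, and its action on $\Gamma$ and
on the dual of $\Gamma$ is from \cite{EMV}, \cite{H1}. Vishnyakova, \cite{V}, interpreted the
derivative tableaux of \cite{FGR2} as distributions. Our periodic functions are a global
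substitute for the local invariants used in \cite{MV}, \cite{W}, and the removal of shifts in
Lemma \ref{lem:AR} adapts a device from the theory of Galois orders, \cite{FO1}, \cite{FO2}.
The bases in the generic case are those of \cite{FGR1}. Singular subquotients were studied
through the vanishing of coefficients in \cite{GR}, \cite{FGR} and, for quantized Kleinian
singularities, in \cite{H2}. Our monotone function and the special role of the case $d=1$ below
were suggested by the grading and the Serre relation of KLRW algebras, although these algebras
are not used.

Section 2 fixes the notation. In Section 3 we construct the universal modules, and in Section 4
we show that they contain all simple Gelfand-Tsetlin modules as subquotients. The classification
is proved in Section 5, where it is also compared with the tables of \cite{FGR}. Section 6 deals
with localization.

\section{Preliminaries}

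We work over $\C$. For complex numbers, $s\le t$ will mean $t-s\in\Z_{\ge0}$, and $s<t$ will
mean $t-s\in\Z_{>0}$.

\subsection{Gelfand-Tsetlin modules}
Let $U=U(\mathfrak{gl}(3))$, and let $\Gamma\subset U$ be the subalgebra generated by the centers
of $U(\mathfrak{gl}(1))\subset U(\mathfrak{gl}(2))\subset U$. A \emph{Gelfand-Tsetlin module} is
a finitely generated $U$-module which is a direct sum of generalized eigenspaces of $\Gamma$. A
simple Gelfand-Tsetlin module in which a character $\chi$ of $\Gamma$ occurs is a \emph{simple
extension} of $\chi$. The Gelfand-Tsetlin modules of $\mathfrak{sl}(3)$ are those on which
$E_{11}+E_{22}+E_{33}$ acts by zero, so it is enough to treat $\mathfrak{gl}(3)$.

\subsection{Gelfand-Tsetlin formulas}
A tableau with rows $(a_1,a_2,a_3\,|\,x,y\,|\,z)$ will be recorded as a point
\[
w=(P;x,y,z)\in X=\C^6,\qquad P(t)=(t-a_1)(t-a_2)(t-a_3).
\]
The coordinates on $X$ are $x,y,z$ and the three lower coefficients of $P$. We often omit $P$
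from the notation. The group $\Z^3$ acts on $X$ by translating $(x,y,z)$, and $\tau$ denotes the
exchange of $x$ and $y$. A point is \emph{generic} if $x-y\notin\Z$, \emph{singular} if
$x-y\in\Z$, and \emph{critical} if $x=y$.

The Harish-Chandra isomorphisms of the three centers identify $\Gamma$ with the algebra of
$\tau$-invariant polynomials on $X$. We use the normalization in which the next theorem holds. In
particular,
\[
E_{11}=z,\qquad E_{22}=x+y+1-z,\qquad E_{33}=a_1+a_2+a_3+2-x-y,
\]
and $\mathfrak{sl}(3)$ corresponds to $a_1+a_2+a_3=-3$. The characters of $\Gamma$ are the
evaluations $\chi_w$, and $\chi_w=\chi_{w'}$ if and only if $w'\in\{w,\tau w\}$.

\begin{theorem}[\cite{GT}, \cite{Zh}; see also \cite{Mo}]\label{thm:GT}
The simple finite-dimensional $U$-module of highest weight $(a_1,a_2+1,a_3+2)$ has a basis
$\{T(w)\}$ indexed by the \emph{standard} points, that is, those with
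$a_3<y\le a_2<x\le a_1$ and $y<z\le x$. One has $\gamma T(w)=\gamma(w)T(w)$ for
$\gamma\in\Gamma$, and
\begin{equation}\label{eq:GT}
\begin{aligned}
E_{21}T(x,y,z)&=T(x,y,z-1),\\
E_{12}T(x,y,z)&=-(x-z)(y-z)\,T(x,y,z+1),\\
E_{32}T(x,y,z)&=\frac{x-z}{x-y}\,T(x-1,y,z)-\frac{y-z}{x-y}\,T(x,y-1,z),\\
E_{23}T(x,y,z)&=\frac{P(y)}{x-y}\,T(x,y+1,z)-\frac{P(x)}{x-y}\,T(x+1,y,z),
\end{aligned}
\end{equation}
where the terms at nonstandard points are omitted.
\end{theorem}

\section{Universal tableaux modules}

\subsection{Difference operators}
A \emph{difference operator} $u$ is a family $(u_\mu)_{\mu\in\Z^3}$ of rational functions on
$X$, almost all zero. It acts on meromorphic functions from the right by
\[
(f\cdot u)(w)=\sum_\mu u_\mu(w)f(w+\mu).
\]
These operators form the skew group algebra $\mathcal A$ of $\Z^3$ over $\C(X)$. Each formula in
\eqref{eq:GT} has the form $ET(w)=\sum_\mu u_\mu(w)T(w+\mu)$, and so assigns a difference operator
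to $E$. To $\gamma\in\Gamma$ we assign multiplication by $\gamma$. Let $\cO\supset\Gamma$ be the
algebra of $\tau$-invariant entire functions on $X$. The following is known, and we include a proof.

\begin{proposition}\label{prop:embed}
These assignments define an embedding of algebras $U\to\mathcal A$. The resulting right action
of $U$ preserves $\Gamma$ and $\cO$.
\end{proposition}

\begin{proof}
The algebra $U$ is generated by $\Gamma$ and the four elements in \eqref{eq:GT}. Consider a
relation of degree $N$ among these generators, and substitute the corresponding operators in it.
By Theorem \ref{thm:GT}, the coefficients of the resulting operator vanish at every standard point
that remains standard under any $N$ or fewer unit translations. Such points are Zariski dense in
$X$. Hence the relation holds in $\mathcal A$.

Clearly $E_{12}$ and $E_{21}$ preserve $\Gamma$ and $\cO$. For $f\in\cO$ we have
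\begin{equation}\label{eq:divided}
f\cdot E=\frac{h-h\circ\tau}{x-y},\qquad
h=\begin{cases}(x-z)f(x-1,y,z)&\text{if }E=E_{32},\\
P(y)f(x,y+1,z)&\text{if }E=E_{23},\end{cases}
\end{equation}
so $E_{32}$ and $E_{23}$ preserve them too.

The dual space $\cO^*$ is therefore a left $U$-module, with $(u\varphi)(f)=\varphi(f\cdot u)$.
If $a_1\ne a_2$, then by \eqref{eq:GT} the evaluation at $(P;a_1,a_2,a_1)$ is a highest weight
vector of weight $(a_1,a_2+1,a_3+2)$. Thus every simple finite-dimensional module is a subquotient
of $\cO^*$. An element of $U$ that annihilates all these modules is zero by Harish-Chandra's
theorem (\cite[2.5.7]{Di} for $\mathfrak{sl}(3)$; the identity matrix can act by any scalar).
This proves injectivity.
\end{proof}

\subsection{Tableaux as distributions}
Let $\Dist\subset\cO^*$ be the span of the functionals $f\mapsto(\partial f)(w)$, where $w\in X$
and $\partial$ is a partial derivative of any order $\ge0$. It is a $U$-submodule. Indeed,
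translations and multiplications are handled by the Leibniz rule, and if $H$ is divisible by
$x-y$, then each Taylor coefficient of $H/(x-y)$ at $w$ is a fixed finite linear combination of
Taylor coefficients of $H$ at $w$.

Put $\cD=\frac12(\partial_x-\partial_y)$. From now on, the \emph{regular} and \emph{derivative
tableaux} are the following elements of $\Dist$:
\[
T(w):f\mapsto f(w),\qquad \cD T(w):f\mapsto(\cD f)(w).
\]
We have $T(\tau w)=T(w)$ and $\cD T(\tau w)=-\cD T(w)$. In particular, $\cD T(w)=0$ for
critical $w$.

Write $\hat t=\exp(2\pi\sqrt{-1}\,t)$, and let $\Pi\subset\cO$ be the algebra generated by the six
functions
\[
\hat x+\hat y,\qquad \hat x\hat y,\qquad \hat z,\qquad\text{the lower coefficients of }P.
\]
These functions are $\Z^3$-periodic, so multiplication by them commutes with all difference
operators. Hence $\Pi$ acts on $\Dist$ by $U$-endomorphisms, via $(p\varphi)(f)=\varphi(pf)$.

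\begin{definition}
The \emph{universal tableaux module} attached to $v\in X$ is
\[
V(v)=\{\varphi\in\Dist\mid p\varphi=p(v)\varphi\text{ for all }p\in\Pi\}.
\]
\end{definition}

It depends only on the \emph{block} of $v$, by which we mean the set
$(v+\Z^3)\cup\tau(v+\Z^3)$. Put $\Lambda=v+\Z^3$ if $v$ is generic, and
$\Lambda=\{w\in v+\Z^3\mid x\le y\}$ if $v$ is singular. Distinct points of $\Lambda$ give
distinct characters of $\Gamma$.

\begin{lemma}\label{lem:basis}
We have $V(v)=\bigoplus_{w\in\Lambda}V_w$, where $V_w$ is the generalized eigenspace of $\chi_w$.
If $w$ is generic or critical, then $V_w=\C T(w)$. Otherwise $V_w$ has basis $T(w),\cD T(w)$, and
$\C T(w)$ is its only nonzero proper $\Gamma$-submodule.
\end{lemma}

\begin{proof}
The listed tableaux belong to $V(v)$, because $\cD p$ vanishes at singular points for all
$p\in\Pi$. Conversely, let $\varphi\in V(v)$, and extend it to all entire functions by
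$f\mapsto\frac12\varphi(f+f\circ\tau)$. The extension is a finite sum of distributions $\varphi_w$
supported at distinct points $w$. Each $\varphi_w$ annihilates the ideal generated by all
$p-p(v)$, $p\in\Pi$, in the ring of power series at $w$. This ideal is proper only if $w$ is in the
block of $v$.

If such a $w$ is generic, the six generators of $\Pi$ are local coordinates at $w$, so $\varphi_w$
is a multiple of $T(w)$. If it is singular, then $\xi=\hat x-\hat x(w)$ and
$\eta=\hat y-\hat y(w)$ are two of six local coordinates centered at $w$, and the ideal is
generated by $\xi+\eta$, $\xi\eta$ and the other four. It has codimension $2$, so $\varphi_w$ is a
combination of $T(w)$ and $\cD T(w)$.

The remaining assertions follow from
\[
\gamma T(w)=\gamma(w)T(w),\qquad
\gamma\,\cD T(w)=\gamma(w)\cD T(w)+(\cD\gamma)(w)T(w)\qquad(\gamma\in\Gamma)
\]
and $\cD(xy)=\frac12(y-x)$.
\end{proof}

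\subsection{Explicit formulas}
Write a formula in \eqref{eq:GT} as $ET(w)=\sum_\mu c_\mu(w)T(w+\mu)$. It holds in $\Dist$
whenever $x\ne y$, and the Leibniz rule then gives
\begin{equation}\label{eq:der}
E\,\cD T(w)=\sum_\mu\bigl(c_\mu(w)\,\cD T(w+\mu)+(\cD c_\mu)(w)\,T(w+\mu)\bigr).
\end{equation}
At a critical point the first two formulas in \eqref{eq:GT} still hold. The quotient in
\eqref{eq:divided} equals $2\cD h$ there, so
\begin{equation}\label{eq:crit}
\begin{aligned}
E_{32}T(x,x,z)&=2(x-z)\,\cD T(x-1,x,z)+T(x-1,x,z),\\
E_{23}T(x,x,z)&=2P(x)\,\cD T(x,x+1,z)-P'(x)\,T(x,x+1,z).
\end{aligned}
\end{equation}
Thus $V(v)$ is the module denoted by $V(T(v))$ or $V(T(\bar v))$ in \cite{FGR}.

\section{Simple extensions of Gelfand-Tsetlin characters}

In this section we fix any $w\in X$ and put $\fm=\ker\chi_w$. The notation $\Gamma\cdot u$ refers
to the right action of Proposition \ref{prop:embed}, and products without a dot are taken in $U$.

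\begin{lemma}\label{lem:AR}
There is an integer $N\ge1$ with the following property. Let $m$ be a vector in a $U$-module with
$\fm m=0$. If $um=m$ for some $u\in U$ such that $\Gamma\cdot u\subset\fm^N$, then $m=0$.
\end{lemma}

\begin{proof}
Let $S=\{0,\ \tau w-w,\ w-\tau w\}\cap\Z^3$, and consider the right $\Gamma$-module
\[
B=\{u\in U\mid u_\mu=0\text{ for all }\mu\notin S\}.
\]
The translates of $f=xy\in\Gamma$ by the at most three elements of $S$ are distinct polynomials.
By Proposition \ref{prop:embed} and the Vandermonde determinant, the $\Gamma$-linear map
\[
B\to\Gamma^3,\qquad u\mapsto(1\cdot u,\ f\cdot u,\ f^2\cdot u)
\]
is injective. Regard $B$ as a submodule of $\Gamma^3$. The Artin-Rees lemma,
\cite[Corollary 10.10]{AM}, gives an $N$ such that $B\cap\fm^N\Gamma^3\subset B\fm$.

Let $u$ and $m$ be as in the statement. We use induction on the number of $\mu\notin S$ with
$u_\mu\ne0$. If there are none, then $u\in B\fm$, and $m=um=0$.

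Otherwise take such a $\mu$. Neither $w+\mu$ nor $w+\tau\mu$ belongs to $\{w,\tau w\}$, so there is
$\gamma\in\Gamma$ with $\gamma(w)=1$ and $\gamma(w+\mu)=\gamma(w+\tau\mu)=0$. For $\kappa\in\Z^3$
let $\gamma^\kappa$ be the polynomial $q\mapsto\gamma(q+\kappa)$ on $X$. The polynomials
$\gamma^\mu$ and $\gamma^{\tau\mu}$ vanish at $w$ and are exchanged by $\tau$. Hence their sum
$\sigma_1$ and their product $\sigma_2$ belong to $\fm$. The element
\[
u'=\gamma^2u-\gamma u\sigma_1+u\sigma_2\in U
\]
therefore satisfies $u'm=m$ and $\Gamma\cdot u'\subset\fm^N$. Its coefficients are
\[
u'_\kappa=(\gamma^\kappa-\gamma^\mu)(\gamma^\kappa-\gamma^{\tau\mu})\,u_\kappa .
\]
In particular $u'_\mu=0$, and the induction hypothesis applies to $u'$.
\end{proof}

\begin{theorem}\label{thm:subquotient}
Every simple extension $M$ of $\chi_w$ is a subquotient of $V(w)$.
\end{theorem}

\begin{proof}
Choose $0\neq m\in M$ with $\fm m=0$, and take $N$ from Lemma \ref{lem:AR}. Let
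$\varphi=(\varphi_1,\dots,\varphi_n)\in\Dist^n$ be the list of all partial derivatives at $w$ of
order less than $2N$. Let $\mathfrak a\subset U$ be the annihilator of $\varphi$, a left ideal.

An element of $\Gamma$ killed by all $\varphi_i$ lies in $\fm^N$. To see this, generate $\Gamma$ by
$x+y$, $(x-y)^2$, $z$ and the lower coefficients of $P$, and subtract from these their values at
$w$. If $w$ is not critical, we obtain local coordinates at $w$. If $w$ is critical, we obtain five
linear coordinates centered at $w$ and the square of the sixth.

It follows that $\Gamma\cdot u\subset\fm^N$ for all $u\in\mathfrak a$. By Lemma \ref{lem:AR}, the
submodule $\mathfrak am$ of $M$ does not contain $m$, so it is zero. Hence $M$ is a quotient of
$Q=U\varphi\simeq U/\mathfrak a$.

Let $\fn=\{p\in\Pi\mid p(w)=0\}$ and $Q_j=\{\psi\in Q\mid\fn^j\psi=0\}$. Since $\Pi$ commutes with
$U$ and $\fn^{2N}\varphi=0$, we have a chain of submodules $0=Q_0\subset\dots\subset Q_{2N}=Q$. If
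$p_1,\dots,p_l$ generate the ideal $\fn^{j-1}$, then $\psi\mapsto(p_1\psi,\dots,p_l\psi)$ embeds
$Q_j/Q_{j-1}$ into $V(w)^{nl}$. Being simple, $M$ is a subquotient of some $Q_j/Q_{j-1}$, and
therefore of $V(w)$.
\end{proof}

\section{Realizations of the simple Gelfand-Tsetlin modules}

\subsection{Chambers and cells}
Fix $v\in X$ and a numbering $a_1,a_2,a_3$ of its top row, in which repetitions are allowed. For
$w=(x,y,z)\in\Lambda$ define subsets $I=I(w)$ and $J=J(w)$ of $\{0,1,2,3\}$ by
\[
0\in I\iff x<z,\qquad i\in I\iff a_i<x\quad(i=1,2,3),
\]
and by the same conditions for $J$ with $y$ in place of $x$. Put
\[
\nu(w)=|I|+|J|,\qquad d(w)=|I\cup J|-|I\cap J|.
\]
A \emph{chamber} is a nonempty fiber of the map $w\mapsto(I,J)$ on $\Lambda$. There are finitely
many chambers. If $v$ is singular, we write
\[
T^-(w)=T(w),\qquad
T^+(w)=\begin{cases}\cD T(w)&\text{if }x<y,\\ T(w)&\text{if }x=y.\end{cases}
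\]

\begin{definition}\label{def:cells}
The \emph{cells} of $V(v)$ are the following sets of tableaux.
\begin{itemize}
\item[(i)] If $v$ is generic, each chamber $C$ gives the cell $\{T(w)\mid w\in C\}$.
\item[(ii)] If $v$ is singular, each chamber $C$ with $d\ge2$ gives two cells
\[
C^-=\{T^-(w)\mid w\in C\},\qquad C^+=\{T^+(w)\mid w\in C\}.
\]
\item[(iii)] If $v$ is singular, each chamber $C$ with $d=0$, say with $I=J=K$, gives the cell
\begin{align*}
C^0={}&\{T^-(w)\mid w\in\Lambda,\ d(w)\le1,\ I(w)\cap J(w)=K\}\\
&\cup\{T^+(w)\mid w\in\Lambda,\ d(w)\le1,\ I(w)\cup J(w)=K\}.
\end{align*}
\end{itemize}
\end{definition}

The cells partition the basis of Lemma \ref{lem:basis}. Indeed, if $w$ is singular and $d(w)\le1$,
then $\{I\cap J,I\cup J\}=\{I,J\}$, and the pairs $(I,I)$ and $(J,J)$ are attained at $(x,x,z)$
and $(y,y,z)$.

A \emph{step} is an ordered pair $(w,w')$ of points of $\Lambda$ that differ in a single
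coordinate, and by $\pm1$. Its \emph{gain} is
\[
g(w,w')=|I(w')\setminus I(w)|+|J(w')\setminus J(w)|.
\]

\begin{lemma}\label{lem:connected}
Any two points of a chamber $C$ are joined by steps inside $C$.
\end{lemma}

\begin{proof}
The chamber is cut out of $v+\Z^3$ by inequalities $s\le t$ or $s<t$, each comparing a variable
with a constant or with another variable. Order the variables so that, in the second case, $s$
always precedes $t$. For singular $v$ one of the orders $(z,x,y)$, $(x,z,y)$, $(x,y,z)$ will do, and
for generic $v$ there is at most one such inequality.

Let $w\ne w'$ be in $C$. After exchanging them if necessary, some coordinate of $w$ is smaller than
that of $w'$. Increase the last such coordinate $s$ of $w$ by $1$. For each upper bound $t$ on $s$
we have $s(w)+1\le s(w')$ and $t(w')\le t(w)$, so the new point is in $C$. It is closer to $w'$,
and we conclude by induction.
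\end{proof}

\subsection{Structure of the modules $V(v)$}
We make the basis of $V(v)$ into a directed graph. If $v$ is generic, the arrows are
$T(w)\to T(w')$ for the steps $(w,w')$ of gain $0$. If $v$ is singular, they are:
\begin{itemize}
\item[(a)] $T^+(w)\to T^-(w)$ for all $w\in\Lambda$;
\item[(b)] $T^+(w)\to T^+(w')$ and $T^-(w)\to T^-(w')$ for the steps of gain $0$;
\item[(c)] $T^+(w)\to T^-(w')$ for the steps of gain $1$.
\end{itemize}
A set of tableaux is \emph{closed} if no arrow leaves it.

\begin{lemma}\label{lem:graph}
The submodules of $V(v)$ are exactly the spans of the closed sets.
\end{lemma}

\begin{proof}
Let $(w,w')$ be a step of gain $g$, and let $E$ be the generator in \eqref{eq:GT} that performs it.
The numerator of the corresponding coefficient, up to sign, and the gain are as follows; the steps
in $y$ are like those in $x$.
\[
\begin{array}{c|c|l}
\text{step}&\text{numerator}&\text{gain}\\ \hline
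x\mapsto x+1&P(x)&\text{the number of $i$ with $a_i=x$}\\
x\mapsto x-1&x-z&\text{$1$ if $x=z$, and $0$ otherwise}\\
z\mapsto z+1&(x-z)(y-z)&\text{the number of entries of $(x,y)$ equal to $z$}\\
z\mapsto z-1&1&0
\end{array}
\]
In each case $g$ is the order of vanishing of the numerator at $w$ in the direction $(1,-1,0)$,
which is the direction of $\cD$. For generic $v$ the claim now follows from Lemma \ref{lem:basis}.

Let $v$ be singular. By Lemma \ref{lem:basis}, the $\Gamma$-submodules of $V(v)$ are the spans of
the sets closed under the arrows (a). Such a span is a $U$-submodule if and only if, for every step,
it is stable under the component $V_w\to V_{w'}$ of $E$. By \eqref{eq:GT}, \eqref{eq:der} and
\eqref{eq:crit}, the image of this component generates the $\Gamma$-module
\[
V_{w'}\ \text{ if }g=0,\qquad \C T(w')\ \text{ if }g=1,\qquad 0\ \text{ if }g\ge2.
\]
(Note that a step between two critical points has gain $0$ or $2$.) Moreover, if $\dim V_w=2$, the
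line $\C T(w)$ is mapped onto $\C T(w')$ when $g=0$, and to zero otherwise. So stability amounts
to being closed under (b) and (c).
\end{proof}

\begin{proposition}\label{prop:cells}
The strongly connected components of the graph are the cells.
\end{proposition}

\begin{proof}
A step inside a chamber has gain $0$ in both directions. By Lemma \ref{lem:connected}, for every
chamber $C$ the tableaux $T(w)$, $w\in C$, lie in one component. If $v$ is generic, an arrow between
different chambers lowers $\nu$, and we are done. Let $v$ be singular. Then the tableaux $T^+(w)$,
$w\in C$, also lie in one component.

\medskip
\noindent\emph{Step 1. Each cell lies in one component.}
Only the cells $C^0$ remain to be considered. Let $C$ be the chamber $I=J=K$. It contains a critical
point, where $T^+=T^-$, so all $T^\pm(w)$ with $w\in C$ lie in one component.

Now let $d(w)=1$ and $K\in\{I(w),J(w)\}$. If $K=I(w)$, lower $y$ step by step to $x$; if $K=J(w)$,
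raise $x$ to $y$. The conditions defining $I$ and $J$ are monotone, so the pair $(I,J)$ changes
exactly once on the way. This gives a step from a point $w_1$ in the chamber of $w$ to a point
$w_0\in C$. If $K=I(w)\cap J(w)$, then $g(w_0,w_1)=1$ and $g(w_1,w_0)=0$, and we have arrows
\[
T^+(w_0)\to T^-(w_1)\to T^-(w_0).
\]
If $K=I(w)\cup J(w)$, the two gains are exchanged, and we have arrows
\[
T^+(w_0)\to T^+(w_1)\to T^-(w_0).
\]
In both cases the tableau at $w$ that belongs to $C^0$ is in the component of $T^\pm(w_0)$.

\medskip
\noindent\emph{Step 2. No cycle meets two cells.}
Put $e(w)=\min(d(w),1)$ and define the \emph{level}
\[
\ell(T^\pm(w))=\nu(w)\pm e(w).
\]
It is constant on cells, and equals $2|K|$ on the cell $C^0$ above. We show that every arrow either
stays in a cell or lowers the level.

An arrow (a) lowers the level if $d(w)>0$, and stays in a cell if $d(w)=0$. For a step $(w,w')$ write
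$g=g(w,w')$, $g'=g(w',w)$, $e=e(w)$ and $e'=e(w')$. If $g=g'=0$, the arrows (b) stay in their cells,
so assume $g+g'\ge1$. Since $\nu(w')-\nu(w)=g-g'$, the level changes by
\[
-g'\pm(e'-e)\ \text{ along (b)},\qquad 1-g'-(e+e')\ \text{ along (c)}.
\]
In case (b) we have $g'\ge1$. In case (c) we have $e+e'\ge1$, because $g$ is even when
$d(w)=d(w')=0$. So the change is never positive, and it can vanish only if $g+g'=1$ and
$\{e,e'\}=\{0,1\}$. In that situation one of the two points has $I=J=K$ for some $K$, and the other
has $d=1$ and $K\in\{I,J\}$. Of the two tableaux at the latter point, only the one in the cell of $K$
has level $2|K|$. Hence an arrow that preserves the level stays in a cell.
\end{proof}

\subsection{The classification}
For a cell $\cB$, let $L(\cB)$ be the vector space with basis $\cB$. Let the generators of $U$ act on
it as in $V(v)$, that is, by \eqref{eq:GT}, \eqref{eq:der} and \eqref{eq:crit}, with all tableaux
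outside $\cB$ replaced by zero.

\begin{theorem}\label{thm:main}
Let $v$ run over a set of representatives of the blocks, subject to $a_1+a_2+a_3=-3$ in the case of
$\mathfrak{sl}(3)$.
\begin{itemize}
\item[(i)] Each $L(\cB)$ is a simple Gelfand-Tsetlin module. The module $V(v)$ has a finite
composition series with one factor $L(\cB)$ for each of its cells $\cB$.
\item[(ii)] Every simple Gelfand-Tsetlin module is isomorphic to some $L(\cB)$.
\item[(iii)] One has $L(C^-)\simeq L(C^+)$ for every singular chamber $C$ with $d\ge2$. No other two
distinct cells give isomorphic modules.
\end{itemize}
Thus the simple modules of a generic block are indexed by its chambers, and those of a singular
block by its chambers with $d\ne1$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:cells}, the cells of $V(v)$ can be numbered $\cB_1,\dots,\cB_n$ so that every
union $\cB_1\cup\dots\cup\cB_j$ is closed. By Lemma \ref{lem:graph} the spans of these unions are
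submodules, and no submodule lies strictly between two consecutive ones. This proves (i). Part (ii)
follows from (i) and Theorem \ref{thm:subquotient}.

A singular chamber $C$ with $d\ge2$ has no critical points. By \eqref{eq:der}, the map
$T(w)\mapsto\cD T(w)$ is an isomorphism $L(C^-)\to L(C^+)$. Conversely, the characters occurring in
$L(\cB)$ determine the block and the chamber $C$ from which $\cB$ comes. Indeed, they are the
$\chi_w$ with $w\in C$, together with some singular $\chi_w$ with $d(w)=1$ when $\cB=C^0$.
\end{proof}

The next statement is now read off from Definition \ref{def:cells}.

\begin{corollary}\label{cor:ext}
Let $w\in\Lambda$. If $w$ is singular and $d(w)=1$, then $\chi_w$ has exactly two simple extensions.
In all other cases it has exactly one. The multiplicity of $\chi_w$ in a simple extension is $2$ if
$w$ is singular, not critical, and $d(w)=0$. Otherwise it is $1$.
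\end{corollary}

In particular, a simple extension $M$ of $\chi$ is the only one if $\chi$ is critical, if $\chi$ has
multiplicity $2$ in $M$, or if $M$ has no critical characters.

\begin{remark}
The weight of a tableau at $w$ is determined by $x+y$ and $z$, and determines them. So the weight
multiplicities of $L(\cB)$ are obtained by counting the tableaux of $\cB$ along the lines of direction
$(1,-1,0)$. Lemma \ref{lem:graph} gives the whole submodule lattice of $V(v)$, and with it the Loewy
series: the socle is spanned by the cells that no arrow leaves, and the later layers are found by
deleting these cells and repeating.
\end{remark}

\subsection{Comparison with the tables of Futorny, Grantcharov and Ramirez}
Nothing in this subsection is needed for the proofs. The pair $(I,J)$ carries the same information as
the set $\Omega^+$ of \cite{FGR1}, \cite{FGR}, so Definition \ref{def:cells}(i) is the rule behind the
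generic tables (G1)--(G16). In the singular tables (C1)--(C14), the point $v$ is critical, and a triple
$(m,n,k)$ stands for $T^-(v+(m,n,k))$ if $m\le n$ and for $-T^+(v+(n,m,k))$ if $m>n$.

\begin{example}
In the block (C4) we have $v=(P;a_1,a_1,a_1)$ and $a_2,a_3\notin a_1+\Z$. There are five chambers with
$d\ne1$. They give the following six cells, which we label as in \cite{FGR}.
\[
\begin{array}{c|c|l|c}
I&J&\text{cell}&\text{module}\\ \hline
\emptyset&\emptyset&\{m\le0,\ k\le n\le0\}\cup\{k\le m\le0<n\}&L_1\\
\{0\}&\{0\}&\{m\le0,\ n<k\}&L_3\\
\{1\}&\{1\}&\{0<m,\ k\le n\}&L_4\\
\{0,1\}&\{0,1\}&\{0<m,\ 0<n<k\}\cup\{n\le0<m<k\}&L_6\\
\{0\}&\{1\}&C^-=\{m\le0<n,\ m<k\le n\}&L_2\\
\{0\}&\{1\}&C^+=\{n\le0<m,\ n<k\le m\}&L_5
\end{array}
\]
\end{example}

\begin{example}
Let $v$ be singular. Suppose that $P$ has $r$ distinct roots in $x+\Z$, of which $s$ are simple. These
roots cut $x+\Z$ into $r+1$ intervals, and there are $\binom{r+2}{2}$ ways to distribute $x\le y$ among
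them. Discarding the cases with $d=1$, we find that the block has $\binom{r+2}{2}-s$ simple modules if
$z-x\notin\Z$, and $3\binom{r+2}{2}-(r+1)-2s$ if $z-x\in\Z$:
\[
\begin{array}{c|cccccc}
(r,s)&(0,0)&(1,1)&(1,0)&(2,2)&(2,1)&(3,3)\\ \hline
z-x\notin\Z&1&2&3&4&5&7\\
z-x\in\Z&2&5&7&11&13&20
\end{array}
\]
\end{example}

\begin{remark}
These numbers agree with (C1)--(C14) in the arXiv text of \cite{FGR}, except for (C12), where the top
row is $(a,a,a-t)$ and four modules are listed instead of five. In that block a step from $a$ to $a+1$
has gain $2$. Hence the tableaux with $m,n\le0$ span a submodule, and the listed set $\{-t<m\le0\}$
is not the basis of a simple subquotient.

Also, Corollary \ref{cor:ext} should replace the assertion in \cite[\S6]{FGR} that a noncritical
character has at most one simple extension whose Gelfand-Tsetlin multiplicities are all $\le1$. For the
top row $(0,-1,-2)$ and $w=(-1,0,z)$ with $z\notin\Z$, both simple extensions of $\chi_w$ have this
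property.
\end{remark}

\section{Localization of Gelfand-Tsetlin modules}

Put $F=E_{21}$, and let $U_F$ be the Ore localization of $U$ at the powers of $F$. For $\alpha\in\C$
the finite sum
\[
\Theta_\alpha(u)=\sum_{i\ge0}\binom{\alpha}{i}(\operatorname{ad}F)^i(u)\,F^{-i}
\]
defines an automorphism of $U_F$, equal to $u\mapsto F^\alpha uF^{-\alpha}$ when $\alpha\in\Z$; see
\cite[\S4]{M}. The \emph{twisted localization} $M_F^\alpha$ of a $U$-module $M$ is $U_F\otimes_UM$ with
the action twisted by $\Theta_\alpha$. The functor $M\mapsto M^\alpha_F$ is exact.

\begin{lemma}\label{lem:twist}
For all $v\in X$ and $\alpha\in\C$ we have $V(v)_F^\alpha\simeq V(v+(0,0,\alpha))$.
\end{lemma}

\begin{proof}
The element $F$ acts on all tableaux by lowering $z$ by $1$. It is thus bijective on $V(v)$, and
$U_F\otimes_UV(v)=V(v)$. Translation of tableaux by $(0,0,\alpha)$ is a linear bijection
$V(v)\to V(v+(0,0,\alpha))$. Let $\rho_\alpha$ be the action of $U$ on the space $V(v)$ pulled back
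along it. For $\alpha\in\Z$ the bijection is $F^{-\alpha}$, so $\rho_\alpha(u)$ and $\Theta_\alpha(u)$
agree on $V(v)$. Their matrix coefficients are polynomials in $\alpha$, since \eqref{eq:GT},
\eqref{eq:der} and \eqref{eq:crit} are polynomial in $z$. Hence they agree for all $\alpha$.
\end{proof}

\begin{theorem}\label{thm:loc}
Let $L$ be a simple Gelfand-Tsetlin module and let $\alpha\in\C$ be arbitrary. Then $L$ is a
subquotient of $M_F^\alpha$ for some simple Gelfand-Tsetlin module $M$ on which $E_{21}$ acts
injectively.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:subquotient} and Lemma \ref{lem:twist}, $L$ is a subquotient of $V(v)_F^\alpha$ for
some $v$. By exactness and Theorem \ref{thm:main}(i), it is a subquotient of $M_F^\alpha$ for some
composition factor $M$ of $V(v)$. In particular, $U_F\otimes_UM\neq0$. The simple module $M$ then embeds
in its localization, so $F$ is injective on $M$.
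\end{proof}

\end{document}
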